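\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Sharp Threshold for Pattern Formation in the Lengyel--Epstein System with Nonlinear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of the feed parameter $a$ in which the one-dimensional Lengyel--Epstein system, with density-dependent diffusion of exponents $m$ and $n$, supports stationary patterns. The threshold $a_*(m)$ is given by an equal-area rule and lies strictly below the Turing value $\sqrt{125/3}$. For $a\le a_*(m)$ there is no pattern, whatever the other parameters. For every $a>a_*(m)$ there are exponentially stable patterns for suitable parameters. The threshold is independent of $n$ and decreases with $m$. For linear diffusion this closes, on intervals, the gap between $a^2=125/4$ and $a^2=125/3$ left by earlier work. We also show that, for $m\ge1$ and large $n$, stable patterns occur at any prescribed ratio of the equilibrium diffusivities.
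\end{abstract}

\section{Introduction}

Linear analysis tells when a homogeneous state gives way to a periodic structure of small amplitude. It does not detect patterns that coexist with a stable homogeneous state, and it cannot show that no pattern exists. We address both questions for the following reaction-diffusion system:
\begin{equation}\label{syst}
\begin{split}
u_t&=(u^{m+1})_{xx}+\Gamma f(u,v),\qquad\quad\ \ f(u,v)=a-u-\frac{4uv}{1+u^2},\\
v_t&=cd\,(v^{n+1})_{xx}+\Gamma cb\,g(u,v),\qquad g(u,v)=u-\frac{uv}{1+u^2},
\end{split}
\end{equation}
posed on $(0,\ell)$ with Neumann boundary conditions. Here $u>0$ is the activator and $v>0$ the inhibitor of the Lengyel--Epstein model of the CIMA reaction \cite{LE}. The constants $a,b,c,d,\Gamma$ are positive, and the exponents $m,n>-1$ describe how the diffusivities depend on the concentrations. By a \emph{pattern} we mean a nonconstant positive steady state.

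System \eqref{syst} was studied by Gambino, Lombardo and Sammartino \cite{GLS}. For $a^2>125/3$ they computed the Turing and Hopf boundaries and derived formal amplitude equations. They found that, at fixed $d$, a larger $n$ promotes the Turing instability and a larger $m$ opposes it.

The rigorous theory mostly concerns the case $m=n=0$. For $a^2>125/3$, patterns were obtained by degree theory in \cite{NT} and by global bifurcation in \cite{JNT}, and stable layered patterns were obtained by Wu and Yi \cite{WY}. In the other direction, the homogeneous state is globally attracting for $a^2\le27$ \cite{YWS}. Lisena \cite{L} extended this up to $a^2=125/4$; see \cite{ABK} for more general kinetics. Beyond that value, the nonexistence results we know, such as those of \cite{NT}, restrict the other parameters.

In this paper we find the exact threshold $a_*(m)$ for the existence of patterns, for all $m$ and $n$. It satisfies $125/4<a_*(m)^2<125/3$, so neither of the two known bounds is the threshold. The main new step is a Liouville theorem for a class of activator-inhibitor systems, which holds for all diffusion coefficients. The stable patterns above the threshold are transition layers. For linear diffusion, their selection by an equal-area rule and their stability are classical \cite{MTH,NF}, as is the shadow limit that we use \cite{N}. We give a direct proof, because we need the quasilinear case and the limit $n\to\infty$.

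In Section \ref{S2} we define the threshold and state the main theorem. In Section \ref{S3} we exclude patterns up to the threshold, and in Section \ref{S4} we construct stable patterns above it.

\section{Linear instabilities and the equal-area threshold}\label{S2}

Put $\alpha=a/5$ and $\varphi(u)=u/(1+u^2)$. The only homogeneous steady state is $(\alpha,\bar v)$, with $\bar v=1+\alpha^2$. We shall often use the identities:
\begin{equation}\label{id}
f-4g=5(\alpha-u),\qquad g=\varphi(u)(1+u^2-v),\qquad f_v=-4\varphi(u).
\end{equation}
At $(\alpha,\bar v)$ one has $f_u=(3\alpha^2-5)/\bar v$, $f_v<0<g_u$ and $g_v<0$, and the two diffusivities are:
\[
D_{11}=(m+1)\alpha^m,\qquad D_{22}=cd(n+1)\bar v^n .
\]
If $\alpha^2\le5/3$, the matrix of every Fourier mode has negative trace and positive determinant, so the homogeneous state is linearly stable. A Turing instability requires $f_u+bc\,g_v<0<f_uD_{22}+bc\,g_vD_{11}$, and hence:
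\begin{equation}\label{turing}
\alpha^2>5/3\qquad\text{and}\qquad D_{22}>D_{11}.
\end{equation}
In particular, the instabilities found in \cite{GLS} for small $d$ still have $D_{22}>D_{11}$. We shall see that neither condition in \eqref{turing} is necessary for stable patterns.

With the inhibitor frozen at $\bar v$, the activator kinetics factorizes:
\begin{equation}\label{fact}
f(s,\bar v)=-\frac{(s-\alpha)(s^2-4\alpha s+5)}{1+s^2}.
\end{equation}
For $\alpha^2\ge5/4$ the quadratic has the roots $\gamma=2\alpha-\sqrt{4\alpha^2-5}$ and $\beta=2\alpha+\sqrt{4\alpha^2-5}$, and $\gamma\ge\alpha$ exactly when $\alpha^2\le5/3$. For $5/4\le\alpha^2\le5/3$ we define:
\begin{equation}\label{Im}
I_m(\alpha)=\int_\alpha^{\beta}s^m\,\frac{(s-\alpha)(s-\gamma)(\beta-s)}{1+s^2}\,ds=\int_\alpha^\beta s^mf(s,\bar v)\,ds .
\end{equation}

\begin{lemma}\label{Lthr}
The function $I_m$ is strictly increasing and has a unique zero $\alpha_*(m)$, with $5/4<\alpha_*(m)^2<5/3$. This zero is strictly decreasing in $m$, and $\alpha_*(m)^2\to5/4$ as $m\to\infty$. If $0<\alpha\le\alpha_*(m)$, then:
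\begin{equation}\label{area}
\int_\alpha^u s^mf(s,\bar v)\,ds\le0\qquad\text{for all }u>0 .
\end{equation}
\end{lemma}

\begin{proof}
The integrand vanishes at both endpoints, so $I_m'(\alpha)=\int_\alpha^\beta s^m(5-8\alpha\varphi(s))\,ds$. For $s>\alpha>1$ we have $\varphi(s)<\varphi(\alpha)$, and $5-8\alpha\varphi(\alpha)=(5-3\alpha^2)/\bar v\ge0$. Hence $I_m'>0$. At $\alpha^2=5/4$ we have $\gamma=\beta$ and $I_m<0$. At $\alpha^2=5/3$ we have $\gamma=\alpha$ and $I_m>0$. This gives the unique zero.

For $5/4<\alpha^2<5/3$, the function $f(\cdot,\bar v)$ is negative on $(\alpha,\gamma)$ and positive on $(\gamma,\beta)$. Therefore $\gamma^{-m}I_m(\alpha)$ increases strictly with $m$ and tends to $+\infty$, which proves the claims on $m$. In the same range, $f(\cdot,\bar v)$ is positive on $(0,\alpha)$ and negative on $(\beta,\infty)$. So the maximum over $u$ of the integral in \eqref{area} is $\max\{0,I_m(\alpha)\}$. For $\alpha^2\le5/4$, \eqref{area} follows directly from \eqref{fact}.
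\end{proof}

We set $a_*(m)=5\alpha_*(m)$. For linear diffusion of the activator:
\[
I_0(\alpha)=5\alpha(\beta-\alpha)-\frac{\beta^2-\alpha^2}{2}-2(1+\alpha^2)\log\frac{1+\beta^2}{1+\alpha^2}.
\]
This equals $\frac87(5-4\log\frac72)<0$ at $\alpha^2=9/7$, and $\frac{13}{2}-\frac{28}{3}\log2>0$ at $\alpha^2=4/3$. Thus $225/7<a_*(0)^2<100/3$.

Our main result is the following. Stability is meant in $H^2(0,\ell)^2$, for initial data that satisfy the boundary conditions.

\begin{theorem}\label{main}
Let $m>-1$.
\begin{itemize}
\item[(i)] If $a\le a_*(m)$, then \eqref{syst} has no pattern, for any $n>-1$ and any $b,c,d,\Gamma,\ell>0$.
\item[(ii)] If $a>a_*(m)$, then for all $b,c,\ell>0$ there is $\Gamma_0$ with the following property. For every $\Gamma\ge\Gamma_0$, every $n>-1$ and all sufficiently large $d$, \eqref{syst} has an exponentially stable pattern.
\item[(iii)] In (ii), assume also that $m\ge1$ or $a^2\le125/3$. Fix any $\mathcal D>0$, and for each $n$ choose $d$ so that $D_{22}/D_{11}=\mathcal D$. Then, for every $\Gamma\ge\Gamma_0$ and all sufficiently large $n$, \eqref{syst} has an exponentially stable pattern.
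\end{itemize}
\end{theorem}

Above the threshold we need the inhibitor level at which the two stable phases of the activator balance. When $f(\cdot,\xi)$ has three positive zeros $u_-(\xi)<u_0(\xi)<u_+(\xi)$, we put:
\[
J(\xi)=\int_{u_-(\xi)}^{u_+(\xi)}s^mf(s,\xi)\,ds .
\]

\begin{lemma}\label{Lmax}
Let $\alpha>\alpha_*(m)$. There is $\xi_*>0$ at which the three zeros exist, $f_u<0$ at $u_\pm^*=u_\pm(\xi_*)$, and:
\[
J(\xi_*)=0,\qquad J'(\xi_*)<0,\qquad u_-^*<\alpha<u_+^* .
\]
If $\alpha^2\le5/3$ or $m\ge1$, then $\xi_*>\bar v$.
\end{lemma}

\begin{proof}
Write $f=4\varphi(u)(H(u)-v)$, with $H(u)=(5\alpha-u)(1+u^2)/(4u)$. Then $4u^2H'=-2u^3+5\alpha u^2-5\alpha$. This is positive at $u=5\alpha/3$, since $\alpha^2>27/25$. So $H$ has exactly two critical points, a local minimum $s_1$ and a local maximum $s_2$, with $s_1<5\alpha/3<s_2$ and $H(s_1)>0$.

For $H(s_1)<\xi<H(s_2)$ there are three simple zeros, with $u_-<s_1$, $u_+>s_2$ and $f_u(u_\pm,\xi)<0$. On this interval $J'=-4\int_{u_-}^{u_+}s^m\varphi\,ds<0$. Moreover $J$ is positive at the left end and negative at the right end. This defines $\xi_*$.

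If $\alpha^2<5/3$, then $u_-(\bar v)=\alpha$ and $J(\bar v)=I_m(\alpha)>0$. If $\alpha^2=5/3$, then $\alpha=s_1$ and $\bar v=H(s_1)$. In both cases $\xi_*>\bar v$, and so $u_-^*<\alpha\le s_1<u_+^*$.

If $\alpha^2>5/3$, then $H'(\alpha)>0$, so $u_-^*<s_1<\alpha<s_2<u_+^*$. The zeros of $f(\cdot,\bar v)$ are now $\gamma<\alpha<\beta$. For $m\ge1$ the function $\omega(s)=\frac{s^{m+1}}{1+s^2}\left(1-\frac\gamma s\right)$ is increasing on $(\gamma,\beta)$. Using $\beta+\gamma=4\alpha$ we get:
\[
J(\bar v)=\int_\gamma^\beta\omega(s)(s-\alpha)(\beta-s)\,ds\ge\omega(\alpha)\int_\gamma^\beta(s-\alpha)(\beta-s)\,ds
=\omega(\alpha)\frac{(\beta-\gamma)^2(\alpha+\gamma)}6>0 .
\]
Hence $\xi_*>\bar v$.
\end{proof}

\section{Nonexistence of patterns up to the threshold}\label{S3}

The argument uses only sign properties of the kinetics, so we give it for the general stationary system:
\begin{equation}\label{gen}
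U''+F(U,V)=0,\qquad V''+G(U,V)=0 .
\end{equation}
Here $F$ and $G$ are smooth on an open, possibly unbounded, rectangle containing the origin, and both vanish at the origin. We call a solution \emph{bounded} if its values stay in a compact subset of the rectangle. We assume:
\begin{itemize}
\item[(A1)] $F_V<0$;
\item[(A2)] $G>0$ when $U>0\ge V$, and $G<0$ when $U<0\le V$;
\item[(A3)] for some constant $k$, $U(F-kG)<0$ whenever $U\ne0$;
\item[(A4)] $\int_0^UF(r,0)\,dr\le0$ for all $U$.
\end{itemize}
These hypotheses are invariant under $x\mapsto-x$ and under $(U,V)\mapsto(-U,-V)$.

A \emph{crossing} is a zero of $U$ such that $U'$ has one strict sign in a punctured neighbourhood of it. The key fact is that every crossing produces a steeper one.

\begin{lemma}\label{Lcross}
Let $(U,V)$ be a bounded solution of \eqref{gen} on $\R$ with a crossing at $x_*$. Then $U$ has a zero at which $|U'|>|U'(x_*)|$.
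\end{lemma}

\begin{proof}
Take $x_*=0$. By a change of sign we may assume $V(0)\ge0$. By a reflection we may then assume $U'>0$ on a maximal interval $(0,x_1)$. Let $x_2$ be the first positive zero of $U$, so that $x_1\le x_2\le\infty$. For a constant $\eta$ consider the energy with frozen inhibitor:
\[
E_\eta=\tfrac12U'^2+P_\eta(U),\qquad P_\eta(U)=\int_0^UF(r,\eta)\,dr .
\]
We have $E_\eta'=U'\,[F(U,\eta)-F(U,V)]$. By (A1):
\begin{equation}\label{sgn}
E_\eta'\ \text{ has the sign of }\ U'\,(V-\eta).
\end{equation}

\emph{Step 1: $V$ becomes negative in $(0,x_1)$.} Suppose that $V\ge0$ there. By (A2), $V$ cannot vanish identically on a subinterval. So $E_0$ is strictly increasing on $(0,x_1)$, starting from $E_0(0)\ge0$. By (A4), $\frac12U'^2\ge E_0$, so $U'$ stays bounded away from zero as $x\to x_1$. Then $x_1=\infty$ and $U$ is unbounded, a contradiction.

\emph{Step 2: $V$ then keeps decreasing.} Consider a component of $\{V<0\}\cap(0,x_2)$. At its left end $V=0$ and $V'\le0$, and inside it $V''<0$ by (A2). Hence $V'<0$ throughout, and the component extends up to $x_2$. There is therefore exactly one component, $(x_0,x_2)$, and $x_0<x_1$ by Step 1. Since $V$ is bounded, concave and strictly decreasing on it, $x_2<\infty$. It follows that $x_1<x_2$. With $\eta=V(x_1)<0$ we obtain:
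\[
V>\eta\ \text{ on }[0,x_1),\qquad V<\eta\ \text{ on }(x_1,x_2],\qquad V'(x_1)<0 .
\]

\emph{Step 3: $U$ returns faster than it left.} By \eqref{sgn}, $E_\eta$ is strictly increasing on $[0,x_1]$. Since $U'(x_1)=0$, this gives:
\begin{equation}\label{Pmax}
P_\eta(r)<P_\eta(U(x_1))=E_\eta(x_1)\qquad\text{for }0\le r<U(x_1).
\end{equation}
We claim that $U''(x_1)<0$. Otherwise $U''(x_1)=0$ and $U'''(x_1)=-F_VV'(x_1)<0$, which would make $U'$ negative just before $x_1$. So $U'<0$ just after $x_1$, and by \eqref{sgn} $E_\eta$ continues to increase strictly as long as $U'<0$.

If $U'$ had a first zero $x_3\in(x_1,x_2]$, we would have $P_\eta(U(x_3))=E_\eta(x_3)>E_\eta(x_1)$, against \eqref{Pmax}. Thus $E_\eta$ is strictly increasing on all of $[0,x_2]$, and:
\[
U'(x_2)^2=2E_\eta(x_2)>2E_\eta(0)=U'(0)^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{liou}
Under {\rm(A1)--(A4)}, the only bounded solution of \eqref{gen} on $\R$ is $U=V=0$.
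\end{theorem}

\begin{proof}
Suppose first that $U$ does not change sign. By (A3), the bounded function $U-kV$ is convex or concave, hence constant. Then $U\equiv0$ by (A3), and $V\equiv0$ by (A1).

Suppose now that $U$ changes sign. If $U,U',U'',U'''$ all vanished at some point, (A1) would give $V=V'=0$ there, and the solution would be trivial. So the zeros of $U$ have order at most three, and there is a crossing. By Lemma \ref{Lcross}, the number
\[
S=\sup\{|U'(x)|:\ U(x)=0\}
\]
is positive. It is finite because $U$ and $U''$ are bounded.

Choose zeros $x_j$ with $|U'(x_j)|\to S$. Along a subsequence, the translates $(U,V)(\cdot+x_j)$ converge in $C^2_{\rm loc}$ to a bounded solution $(\tilde U,\tilde V)$ with $\tilde U(0)=0$ and $|\tilde U'(0)|=S$. By Lemma \ref{Lcross}, $\tilde U$ has a zero at which $|\tilde U'|>S$. This zero is simple, so it persists for the translates. This contradicts the definition of $S$.
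\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Extend a steady state to $\R$ by even reflections. Then $U=u^{m+1}-\alpha^{m+1}$ and $V=v^{n+1}-\bar v^{n+1}$ form a bounded solution of \eqref{gen}, with $F=\Gamma f$ and $G=\Gamma bg/d$. The identities \eqref{id} give (A1), (A2), and (A3) with $k=4d/b$. Condition (A4) is \eqref{area}. Theorem \ref{liou} now gives $(u,v)\equiv(\alpha,\bar v)$.
\end{proof}

The same proof excludes standing pulses and all other bounded stationary structures on the whole line. Theorem \ref{liou} also applies to the FitzHugh--Nagumo system:
\[
U''+U(1-U)(U-p)-V=0,\qquad DV''+U-qV=0,
\]
for $1/2\le p<1$, $0<q<4/(1-p)^2$ and every $D>0$, with $k=D/q$. This complements the standing pulses found for $p<1/2$ in \cite{CC}.

\section{Stable patterns above the threshold}\label{S4}

Let $\alpha>\alpha_*(m)$. After multiplying $x$ by $\sqrt\Gamma$ and $t$ by $\Gamma$, the system is posed on an interval of length $L=\sqrt\Gamma\,\ell$ and reads:
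\begin{equation}\label{resc}
u_t=\Phi(u)_{xx}+f(u,v),\qquad \sigma v_t=(K(v)v_x)_x+g(u,v),
\end{equation}
where $\Phi(u)=u^{m+1}$, $\sigma=1/(bc)$ and $K(v)=(n+1)(d/b)v^n$. We first study the shadow system, which corresponds to $K=\infty$:
\begin{equation}\label{shadow}
u_t=\Phi(u)_{xx}+f(u,\xi),\qquad\sigma\dot\xi=\av{g(u,\xi)} .
\end{equation}
Here $\av{\cdot}$ is the spatial mean. By \eqref{id}, a steady state of the first equation satisfies $\av g=0$ if and only if $\av u=\alpha$.

By Lemma \ref{Lmax} there are $\theta_\pm>0$ with $\theta_-+\theta_+=1$ and $\theta_-u_-^*+\theta_+u_+^*=\alpha$. In Lemmas \ref{Llayer}--\ref{Lshadow}, $C$, $c_0$ and $\kappa$ denote positive constants independent of $L$.

\begin{lemma}\label{Llayer}
For all large $L$, \eqref{shadow} has a steady state $(u_L,\xi_L)$ on an interval $[-l_-,l_+]$ of length $L$, with $u_L$ increasing and $u_L(0)=\alpha$. As $L\to\infty$, we have $\xi_L\to\xi_*$ and $l_\pm/L\to\theta_\pm$. Moreover:
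\begin{equation}\label{decay}
|u_L(x)-u_\pm(\xi_L)|\le Ce^{-\kappa|x|}\qquad\text{for }\pm x\ge0,
\end{equation}
and on each fixed bounded interval $u_L'$ has a positive lower bound, uniform for large $L$.
\end{lemma}

\begin{proof}
In this section we write $U=\Phi(u)$. The stationary equation has the first integral $\frac12U'^2+W(u,\xi)$, where $W=\int_\alpha^u\Phi'(s)f(s,\xi)\,ds$. For $\xi$ near $\xi_*$, $W$ has nondegenerate maxima $W_\pm$ at $u_\pm(\xi)$, and $W_+-W_-=(m+1)J(\xi)$.

Let $e_\pm>0$ be small. Since $J'(\xi_*)\neq0$, there is a unique $\xi$ near $\xi_*$ with $W_--e_-=W_+-e_+$. At this energy level there is an increasing solution joining two turning points, one near $u_-(\xi)$ and one near $u_+(\xi)$. We normalize it by $u(0)=\alpha$ and call the turning points $x=\pm l_\pm$. The lengths $l_\pm$ and the integral $\int u$ depend continuously on $(e_-,e_+)$.

Near $u_\pm(\xi)$ we use the coordinate $y=\sqrt{2(W_\pm-W)}$. It satisfies:
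\[
U'^2=y^2-2e_\pm,\qquad |dy/dU|=\mu_\pm(\xi)+O(y),
\]
where $\mu_\pm(\xi)^2$ is the value of $-f_u/\Phi'$ at $(u_\pm(\xi),\xi)$. Setting $y=\sqrt{2e_\pm}\cosh s$ gives $|s'|=|dy/dU|$. Outside fixed neighbourhoods of $u_\pm^*$, $U'$ is bounded below, so that part of the orbit has bounded length. These facts give \eqref{decay}, the lower bound on $u'$, and:
\[
l_\pm=\frac{\log(1/e_\pm)}{2\mu_\pm(\xi)}+O(1),\qquad\int u\,dx=l_-u_-(\xi)+l_+u_+(\xi)+O(1).
\]

Now take $e_\pm=\exp(-2\mu_\pm(\xi_*)\tau_\pm L)$, with $\tau$ in a small closed disc centred at $(\theta_-,\theta_+)$. As $L\to\infty$, the continuous map $\tau\mapsto L^{-1}(l_-+l_+,\int u)$ converges uniformly to the invertible linear map:
\[
\tau\mapsto(\tau_-+\tau_+,\ \tau_-u_-^*+\tau_+u_+^*).
\]
The limit sends $(\theta_-,\theta_+)$ to $(1,\alpha)$. By the Brouwer degree, for large $L$ the original map takes the value $(1,\alpha)$ at some $\tau_L$, and $\tau_L\to(\theta_-,\theta_+)$.
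\end{proof}

In the next two lemmas all coefficients are evaluated at $(u_L,\xi_L)$. Put $\rho=1/\Phi'(u_L)$ and $(z,w)=\int\rho z\bar w\,dx$. The weight $\rho$ is bounded above and below, uniformly in $L$. The Neumann operator
\[
\mathcal Az=\rho^{-1}z''+f_uz
\]
is self-adjoint for this product. Let $\nu_0>\nu_1>\dots$ be its eigenvalues and $z_0>0,z_1,\dots$ its normalized eigenfunctions.

\begin{lemma}\label{Lspec}
For large $L$ we have $0<\nu_0\le Ce^{-\kappa L}$, $\nu_1\le-\kappa$ and $c_0\le\int z_0\,dx\le C$.
\end{lemma}

\begin{proof}
The function $U'$ is positive in the interior, vanishes at the ends, and solves $(U')''+\rho f_uU'=0$. Green's formula gives:
\begin{equation}\label{green}
\nu_0\,(z_0,U')=z_0(-l_-)U''(-l_-)-z_0(l_+)U''(l_+)>0 .
\end{equation}
By \eqref{decay} there are $R,p_0>0$ such that $f_u\le-p_0$ for $|x|\ge R$. Let $z$ be a normalized eigenfunction with eigenvalue $\nu\ge-p_0/2$. Since $\nu\le\max f_u$, it is bounded in $C^2$ uniformly in $L$. For $|x|\ge R$ it solves $z''=\rho(\nu-f_u)z$, with a coefficient that is bounded below by a positive constant. Comparison with a hyperbolic cosine gives:
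\begin{equation}\label{zdecay}
|z(x)|\le Ce^{-\kappa|x|}.
\end{equation}

In particular, half of the squared norm of $z_0$ lies in a fixed bounded interval. Hence $c_0\le\int z_0\le C$ and $(z_0,U')\ge c_0$. At the ends $|U''|=|f|$ is exponentially small in $L$ by \eqref{decay}, so \eqref{green} gives the bound on $\nu_0$.

If the bound on $\nu_1$ failed, then $\nu_1\to0$ along a sequence $L\to\infty$. By \eqref{zdecay} and compactness, $z_0$ and $z_1$ would converge along a subsequence to two orthonormal, exponentially decaying solutions of one equation $z''+\rho f_uz=0$ on $\R$. Their Wronskian would vanish, which is impossible.
\end{proof}

\begin{lemma}\label{Lshadow}
Fix $\sigma>0$. For all large $L$, the linearization of \eqref{shadow} at $(u_L,\xi_L)$ has no eigenvalue with $\Real\lambda\ge0$.
\end{lemma}

\begin{proof}
Write the perturbation of $(u,\xi)$ as $(\rho z,\eta)$, and put $Y=\varphi(u_L)/\rho>0$. We subtract four times the second linearized equation from the mean of the first one and use \eqref{id}. The eigenvalue problem becomes:
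\[
(\lambda-\mathcal A)z=-4\eta Y,\qquad(\lambda+5)(z,1)=4\sigma L\lambda\eta .
\]
Suppose that $\Real\lambda\ge0$. If $\eta=0$, then $z$ is a multiple of $z_0$ with $(z,1)=0$, so $z=0$. Hence $\eta\ne0$. Since $(Y,z_0)>0$, also $\lambda\ne\nu_0$. Therefore:
\begin{equation}\label{char}
\sigma\lambda+(\lambda+5)\,T(\lambda)=0,\qquad T(\lambda)=L^{-1}\big((\lambda-\mathcal A)^{-1}Y,1\big).
\end{equation}

To evaluate $T$, let $Y_\pm$ and $-p_\pm$ be the values of $Y$ and $f_u$ at $(u_\pm(\xi_L),\xi_L)$. The numbers $p_\pm$ converge to positive limits $p_\pm^*$. Fix a smooth function $\chi$ equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$, and set:
\[
w=(1-\chi)\frac{Y_-}{\lambda+p_-}+\chi\frac{Y_+}{\lambda+p_+},\qquad r=(\lambda-\mathcal A)w-Y .
\]
Then $|w|\le C/(1+|\lambda|)$, and \eqref{decay} gives $\|r\|_{L^2}\le C$, uniformly for $\Real\lambda\ge0$. Let $Q$ be the orthogonal projection onto $z_0^\perp$. We have:
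\[
(\lambda-\mathcal A)^{-1}Y=\frac{(Y,z_0)}{\lambda-\nu_0}\,z_0+w-(w,z_0)z_0-(\lambda-\mathcal A)^{-1}Qr .
\]
By Lemma \ref{Lspec}, the last two terms are $O(1/(1+|\lambda|))$ in $L^2$, while $\|1\|_{L^2}=\sqrt L$. Hence, uniformly for $\Real\lambda\ge0$:
\[
T(\lambda)=\sum_\pm\frac{\theta_\pm\varphi(u_\pm^*)}{\lambda+p_\pm^*}+\frac{q_L}{L(\lambda-\nu_0)}+\frac{o(1)}{1+|\lambda|},
\]
where $q_L=(Y,z_0)(z_0,1)\in[c_0,C]$. Equation \eqref{char} takes the form:
\begin{equation}\label{char2}
\lambda-\nu_0=-\frac{(5+\nu_0)q_L}{L\,B(\lambda)},\qquad
B(\lambda)=\sigma\lambda+\sum_\pm\theta_\pm\varphi(u_\pm^*)\frac{\lambda+5}{\lambda+p_\pm^*}+o(1).
\end{equation}
For $p>0$ and $\Real\lambda\ge0$ one has $\Real\frac{\lambda+5}{\lambda+p}\ge\min\{1,5/p\}$. So $\Real B\ge c_0$ for large $L$. Then \eqref{char2} gives $|\lambda-\nu_0|\le C/L$, hence $|B|\le C$ and $\Real(1/B)\ge c_0$. Taking real parts in \eqref{char2}:
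\[
\Real\lambda\le Ce^{-\kappa L}-c_0/L<0
\]
for large $L$, a contradiction.
\end{proof}

We now fix such an $L$, translate the interval to $[0,L]$, and return to finite diffusivity. For a fixed $r_0\in(0,\xi_L)$ we measure the distance from the shadow limit by:
\[
\delta(K)=\max_{|s-\xi_L|\le r_0}\left(\frac1{K(s)}+\frac{|K'(s)|}{K(s)^2}\right).
\]

\begin{lemma}\label{Lpert}
There is $\delta_0>0$ such that, for every smooth $K>0$ with $\delta(K)\le\delta_0$, system \eqref{resc} has an exponentially stable steady state within $O(\delta(K))$ of $(u_L,\xi_L)$ in the uniform norm.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $C^2_N$ be the space of $C^2$ functions with Neumann conditions, and $C_0$ the space of continuous functions with zero mean. Consider the map:
\[
\mathcal F(u,v)=\big(\Phi(u)''+f(u,v),\ \av{g(u,v)},\ v-\av v\big)
\]
from a neighbourhood of $(u_L,\xi_L)$ in $C^2_N\times C$ to $C\times\R\times C_0$. It vanishes at $(u_L,\xi_L)$. Its derivative there is a compact perturbation of an isomorphism. This derivative is injective by Lemma \ref{Lshadow} with $\lambda=0$, hence invertible.

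Let $\mathcal T(u,v)$ be the zero-mean primitive of $-K(v(x))^{-1}\int_0^x(g-\av g)$. On a fixed small ball around $(u_L,\xi_L)$, both $\mathcal T$ and its derivative are $O(\delta)$. By the contraction principle, the equation $\mathcal F=(0,0,\mathcal T)$ has a solution at distance $O(\delta)$. This solution satisfies $K(v)v'=-\int_0^xg$, which vanishes at both ends. It is therefore a smooth steady state of \eqref{resc}.

\emph{Spectrum.} The last identity also gives $(\log K(v))'=O(\delta)$. So $h=K(v)/K_0=1+O(\delta)$, where $K_0=K(v(0))\ge1/\delta$. Write a perturbation as $(\rho z,\zeta/h)$, now with $\rho=1/\Phi'(u)$. The eigenvalue problem is:
\[
\lambda\rho z=z''+\rho f_uz+f_v\zeta/h,\qquad
\sigma\lambda\zeta/h=K_0\zeta''+\rho g_uz+g_v\zeta/h,
\]
with Neumann conditions. Suppose it had an eigenvalue with $\Real\lambda\ge0$ along a sequence with $\delta\to0$, and normalize $\|z\|_{L^2}^2+\|\zeta\|_{L^2}^2=1$. Multiplying by $\bar z$ and $\bar\zeta$, integrating and adding, we get:
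\[
\lambda\int\big(\rho|z|^2+\sigma|\zeta|^2/h\big)+\int|z'|^2+K_0\int|\zeta'|^2=O(1).
\]
Real and imaginary parts show that $\lambda$ and $\|z'\|_{L^2}$ are bounded, and that $\|\zeta'\|_{L^2}\to0$. Along a subsequence, $\lambda$ converges and $(z,\zeta)$ converges in $L^2$ to a nonzero pair whose second component is constant. We pass to the limit in the weak form of the first equation and in the mean of the second. This yields an eigenvalue of the shadow problem with $\Real\lambda\ge0$, against Lemma \ref{Lshadow}.

\emph{Nonlinear stability.} Let $H^2_N$ be the space of $H^2$ functions with Neumann conditions. Near the steady state, \eqref{resc} is an evolution equation whose vector field is a smooth map from $(H^2_N)^2$ to $(L^2)^2$. Its derivative is a densely defined sectorial operator with compact resolvent, and we have shown that its spectrum lies in $\Real\lambda<0$. Under these hypotheses the principle of linearized stability \cite[Section 9.1]{Lun} gives exponential stability in $(H^2_N)^2$.
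\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Choose $\Gamma_0$ so that Lemmas \ref{Llayer}--\ref{Lshadow} hold for $L\ge\sqrt{\Gamma_0}\,\ell$. This choice does not involve $n$ or $d$. Since $u_L$ is nonconstant, the steady state of Lemma \ref{Lpert} is a pattern when $\delta(K)$ is small. For fixed $n$ we have $\delta(K)=O(1/d)$, which proves (ii).

Under the hypotheses of (iii), Lemma \ref{Lmax} gives $\xi_*>\bar v$. After enlarging $\Gamma_0$ we have $\xi_L>\bar v$, and we choose $r_0$ with $\xi_L-r_0>\bar v$. The constraint $D_{22}=\mathcal DD_{11}$ means $K(s)=\sigma\mathcal DD_{11}(s/\bar v)^n$. Hence:
\[
\delta(K)\le C(1+n)\left(\frac{\bar v}{\xi_L-r_0}\right)^n\longrightarrow0\qquad\text{as }n\to\infty .\qedhere
\]
\end{proof}

\section{Conclusions and open problems}

On an interval, system \eqref{syst} has a pattern for some choice of the remaining parameters if and only if $a>a_*(m)$, and in that case it has a stable one. For $a_*(m)<a\le\sqrt{125/3}$ these patterns coexist with a homogeneous state that is linearly stable for all parameters. They lie outside the reach of an expansion at the Turing bifurcation.

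The two exponents play different roles. Increasing $m$ lowers the threshold, although at fixed $d$ it opposes the Turing instability \cite{GLS}. The exponent $n$ leaves the threshold unchanged, but it can remove the requirement $D_{22}>D_{11}$. In Theorem \ref{main}(iii) the inhibitor may be arbitrarily slow at the equilibrium concentration $\bar v$, because it is fast at the higher concentration $\xi_*$ selected by the pattern.

Several questions remain open. The proof of Lemma \ref{Lcross} is one-dimensional, and we do not know whether $a_*(m)$ is also the threshold on convex domains in higher dimension. We have excluded only stationary structures, so global convergence to the homogeneous state for $125/4<a^2\le a_*(m)^2$ is still undecided. Finally, our construction does not give the least value of $d/b$ for which a pattern exists at a given $a>a_*(m)$.

\end{document}
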